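\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Energy functionals and arbitrary dynamics for reaction-diffusion equations with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the equation $u_t-a(l(u))\Delta u=f(u)+h$, where $l(u)$ is a weighted mass of the solution, has a Lyapunov function.

First, we construct one when $l(u)$ is the total mass, $f=0$ and $h\geq0$. We deduce that every solution converges to a stationary point, for any continuous $a$ with a positive lower bound. Second, we show that the answer is negative in general, and in a strong sense. For every smooth non-constant $a$ and every smooth dissipative $f$, the weight and the source can be chosen so that any given flow on a closed manifold is reproduced, with arbitrary accuracy, by the return map of an attracting invariant manifold. Third, the same happens for the total mass, either with $f=0$ and a source which changes sign, or for positive solutions of a homogeneous equation on an interval.
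\end{abstract}

\section{Introduction}

The speed at which a population spreads may respond to its overall size, and not only to its density at each point. Chipot and Lovat \cite{CL97,CL99} modelled this effect by letting the diffusion coefficient depend on an integral of the solution. With a reaction term, their model reads
\begin{equation}
\left\{
\begin{array}{l}
u_t-a(l(u))\Delta u=f(u)+h\quad\text{in }\Omega\times(0,\infty),\\
u=0\quad\text{on }\partial\Omega\times(0,\infty),\\
u(0)=u_0,
\end{array}
\right.\qquad l(u)=\int_\Omega g(x)u(x)\,dx. \label{P}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain with $C^\infty$ boundary, $a$ is positive, and $g,h$ depend only on $x$. The basic example is the total mass, $g\equiv1$.

For $f=0$, convergence to stationary points was studied in \cite{CL99,CM,ZC}. The results known to us need further hypotheses on $a$, on $u_0$ or on the weight. For a model with an additional absorption term, Carillo and Chipot \cite{CC} observe that convergence is a non-trivial question even when the stationary point is unique, and they prove it when $g$ is an eigenfunction. For non-linear $f$, attractors have been constructed (see for instance \cite{CHM}), but little is known about the dynamics inside them.

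The situation is different when $a(l(u))$ is replaced by $a(\|u\|_{H_0^1}^2)$, because that equation has an energy \cite{CVV}. Caballero, Mar\'{\i}n-Rubio and Valero \cite{CMV} used it to prove that the global attractor satisfies
\begin{equation}
\mathcal A=M^u(\mathfrak R)=M^s(\mathfrak R). \label{struct}
\end{equation}
Here $\mathfrak R$ is the set of stationary points, and $M^u(\mathfrak R)$, $M^s(\mathfrak R)$ consist of the points on bounded complete trajectories which approach $\mathfrak R$ as $t\to-\infty$ and as $t\to+\infty$, respectively. They point out that the existence of a Lyapunov function for (\ref{P}) is an open problem.

This paper has two goals. The first is to settle the original case of the total mass with $f=0$ and $h\geq0$. We construct a strict Lyapunov function (Theorem \ref{energy}), prove that every solution converges (Theorem \ref{conv}), and obtain (\ref{struct}). The function $a$ is only continuous and bounded below by a positive constant. Solutions need not be unique, and the stationary points may form a continuum.

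The second goal is to show that problem (\ref{P}) has no Lyapunov function in general, and that it can in fact reproduce any finite-dimensional dynamics. Given a flow on a closed manifold $M$, we find an attracting invariant manifold with a cross section $M$ whose return map follows that flow as closely as we wish in the $C^r$ topology. We do this in three situations.
\begin{itemize}
\item The domain and a non-constant $a$ are given, $g\equiv1$ and $f=0$. Only $h$ is chosen (Theorem \ref{thA}).
\item The domain, a non-constant $a$ and a dissipative $f$, such as $\lambda u-u^3$, are given. We choose $g$ and $h>0$, and the solutions are positive (Theorem \ref{thB}).
\item The domain is an interval, $g\equiv1$ and $h=0$. We choose $f$ and an increasing $a$, and the solutions are positive (Theorem \ref{thC}).
\end{itemize}
In each case there can be any finite number of stable periodic solutions, or an attracting set with any number of expanding directions. In particular, for a given smooth dissipative $f$ and a smooth $a$, problem (\ref{P}) has a Lyapunov function for all $g,h$ if and only if $a$ is constant. Also, none of the hypotheses $g\equiv1$, $f=0$, $h\geq0$ can simply be dropped from the convergence theorem.

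Our Lyapunov function rests on the frequency method of Popov \cite{Popov} and on the variational construction of storage functions of Willems \cite{Willems}. The role of non-increasing kernels is known from Londen's work on Volterra equations \cite{Londen}. The closest predecessor of the second part is due to Fiedler and Pol\'a\v{c}ik \cite{FP}, who realized arbitrary jets in an equation with an additive nonlocal term; see also \cite{Pol}. We borrow their idea of placing eigenvalues through a perturbation of rank one. However, they obtain the non-linear terms from a free function of $(x,u)$. In Theorems \ref{thA} and \ref{thB} the non-linearities are fixed in advance, so the dynamics has to be encoded in the linear part. We do this through resonances between eigenvalues. The use of fast variables to simulate vector fields by quadratic systems follows Vakulenko \cite{Vak}, and the use of damped modes to produce non-symmetric couplings is familiar in physics \cite{MC}. Recently, Lou and Xin \cite{LX} found Hopf bifurcations in a population model whose nonlocal term is in the reaction.

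Our examples are built near a stationary point, and the chosen data depend on the prescribed flow. We do not decide whether there is a Lyapunov function when $g\equiv1$ and a particular non-linear $f$ is fixed.

\section{Existence of a Lyapunov function}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$, the latter being extended bilinearly to complex functions. The Laplacian carries Dirichlet conditions, and $C$ denotes a constant which may change from line to line.

Put $\beta=1/a$. As in \cite{CVV,CMV}, the change of time
\[
\tau=\int_0^ta(l(u(s)))\,ds,\qquad w(\tau)=u(t),
\]
preserves the orbits and transforms (\ref{P}) into
\begin{equation}
w_\tau=\Delta w+\beta(l(w))(f(w)+h). \label{W}
\end{equation}
In this section we assume that
\begin{gather}
f=0,\qquad g,h\in L^2(\Omega),\qquad a\in C(\R),\qquad a\geq m>0, \label{H1}\\
K(t):=(e^{t\Delta}h,g)\ \text{ is non-increasing on }[0,\infty)\text{ and }K\not\equiv0. \label{H2}
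\end{gather}
The maximum principle shows that $e^{t\Delta}1$ is non-increasing in $t$. Hence (\ref{H2}) holds if $g\equiv1$ and $0\leq h\not\equiv0$, and also if $h\equiv1$ and $0\leq g\not\equiv0$. If $h=0$, equation (\ref{W}) is the heat equation.

\begin{definition}
A weak solution is a function $u\in C([0,\infty),L^2(\Omega))\cap L^2_{loc}([0,\infty),H_0^1(\Omega))$ which satisfies the equation in $H^{-1}(\Omega)$ for a.a. $t$.
\end{definition}

For a weak solution the change of time is a $C^1$ diffeomorphism of $[0,\infty)$. Since $0<\beta\leq1/m$, the variation of constants formula gives, for some $\lambda>0$,
\begin{equation}
\|(-\Delta)^{3/4}w(\tau)\|\leq C\tau^{-3/4}e^{-\lambda\tau}\|u_0\|+C. \label{smooth}
\end{equation}
Weak solutions exist for all $u_0\in L^2(\Omega)$, by Schauder's theorem applied to that formula.

\begin{theorem}\label{energy}
Assume (\ref{H1})--(\ref{H2}). There are $c_0>0$ and a bounded non-negative quadratic form $\mathcal Q$ on $H_0^1(\Omega)$, both independent of $a$, such that
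\[
E(u)=\mathcal Q(u)-\int_0^{l(u)}\frac{ds}{a(s)}
\]
satisfies, for every weak solution and $0<t_1\leq t_2$,
\begin{equation}
E(u(t_2))+c_0\int_{t_1}^{t_2}\frac{\|u_t\|^2}{a(l(u))}\,dt\leq E(u(t_1)). \label{EI}
\end{equation}
\end{theorem}

\begin{proof}
For $w_0\in H_0^1(\Omega)$ and $B\in L^2(0,\infty)$, let $w$ solve the linear problem $w'=\Delta w+B(\tau)h$, $w(0)=w_0$. Then $w'\in L^2(0,\infty;L^2(\Omega))$. We define
\[
J(w_0,B)=\int_0^\infty\big(c_0\|w'\|^2-B\,l(w')\big)\,d\tau,\qquad \mathcal Q(w_0)=\sup_BJ(w_0,B).
\]
We first show that the supremum is finite if $c_0$ is small.

Write $w=e^{\tau\Delta}w_0+w_B$, and extend $B$ and $w_B$ by zero to $\tau<0$. The Fourier transform of $w_B'$ is $\ii\omega(\ii\omega-\Delta)^{-1}h\,\widehat B(\omega)$. As $K$ decays exponentially, $-K'$ is a non-negative function with integral $K(0)>0$, and
\[
\re\,l\big(\ii\omega(\ii\omega-\Delta)^{-1}h\big)=\int_0^\infty(-K'(t))(1-\cos\omega t)\,dt\geq\frac{c_1\omega^2}{1+\omega^2}
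\]
for some $c_1>0$. Indeed, the integral is continuous, it is positive for $\omega\neq0$, it tends to $K(0)$ at infinity, and by Fatou's lemma its quotient by $\omega^2$ has a positive lower limit at $0$. Also, $\|\ii\omega(\ii\omega-\Delta)^{-1}h\|^2\leq C\omega^2/(1+\omega^2)$.

Let $v'+v=B$, $v(0)=0$, and put $N_B=\|v'\|_{L^2(0,\infty)}$. Plancherel's theorem gives
\[
\int_0^\infty B\,l(w_B')\,d\tau\geq c_1N_B^2,\qquad\int_0^\infty\|w_B'\|^2d\tau\leq CN_B^2.
\]
Next, $\int_0^\infty\|\Delta e^{\tau\Delta}w_0\|^2d\tau=\frac12\|\nabla w_0\|^2$ and $\|\Delta e^{\tau\Delta}w_0\|\leq C\tau^{-1/2}e^{-\lambda\tau}\|\nabla w_0\|$. Since $B=v'+v$ and $|v(\tau)|\leq\tau^{1/2}N_B$, we obtain
\[
\Big|\int_0^\infty B\,l(\Delta e^{\tau\Delta}w_0)\,d\tau\Big|\leq CN_B\|\nabla w_0\|.
\]
Therefore
\[
J(w_0,B)\leq c_0\|\nabla w_0\|^2+(2c_0C-c_1)N_B^2+CN_B\|\nabla w_0\|.
\]
For small $c_0$ it follows that $0\leq J(w_0,0)\leq\mathcal Q(w_0)\leq C\|\nabla w_0\|^2$.

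The function $J$ is a quadratic form of the pair $(w_0,B)$. Taking suprema in its parallelogram identity, we see that $\mathcal Q$ satisfies the same identity. Being homogeneous of degree two and bounded, $\mathcal Q$ is a continuous quadratic form.

Now let $w$ solve (\ref{W}) and let $0<\tau_1\leq\tau_2$. Starting from $w(\tau_1)$, take $B=\beta(l(w))$ until time $\tau_2$ and an arbitrary $B$ afterwards. The supremum over this second part gives
\[
\mathcal Q(w(\tau_1))\geq\int_{\tau_1}^{\tau_2}\big(c_0\|w'\|^2-\beta(l(w))\,l(w')\big)\,d\tau+\mathcal Q(w(\tau_2)).
\]
In the original time this is (\ref{EI}).
\end{proof}

\begin{theorem}\label{conv}
Assume (\ref{H1})--(\ref{H2}). Every weak solution converges in $H_0^1(\Omega)$ to a stationary point as $t\to+\infty$. Every bounded complete trajectory also converges to a stationary point as $t\to-\infty$.
\end{theorem}

\begin{proof}
By (\ref{smooth}), the set $\{w(\tau):\tau\geq1\}$ is relatively compact in $H_0^1(\Omega)$, and $w'$ is bounded in $H^{-1}(\Omega)$ for $\tau\geq1$. So $w$ is uniformly continuous in $H_0^1(\Omega)$ on $[1,\infty)$, and by the equation $w'$ is uniformly continuous in $H^{-1}(\Omega)$. Theorem \ref{energy} gives $\int_1^\infty\|w'\|^2d\tau<\infty$. Hence $w'\to0$ in $H^{-1}(\Omega)$. With $y=l(w)$ and $\varphi=(-\Delta)^{-1}h$, this means that
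\begin{equation}
w-\beta(y)\varphi\to0\quad\text{in }H_0^1(\Omega). \label{asym}
\end{equation}
It remains to prove that $y$ converges. Put
\[
\gamma=l(\varphi)=\int_0^\infty K\,dt>0,\qquad\gamma_1=\frac1\gamma\int_0^\infty tK\,dt>0,\qquad I=(w,(-\Delta)^{-1}g).
\]
The equation gives $I'=\gamma\beta(y)-y$. By (\ref{asym}), $\gamma\beta(y)-y\to0$ and $I-\gamma_1y\to0$.

Suppose that $s_1=\liminf y<s_2=\limsup y$. Every $s\in[s_1,s_2]$ is a limit point of $y$, so $\gamma\beta(s)=s$ on this interval. For large $\tau$ it follows that $I'=0$ whenever $I/\gamma_1$ lies in the middle third of $[s_1,s_2]$. Then $I/\gamma_1$ cannot cross the middle third, which is a contradiction.

A bounded complete trajectory is relatively compact in $H_0^1(\Omega)$ by (\ref{smooth}), so the same argument applies as $\tau\to-\infty$.
\end{proof}

\begin{corollary}
Assume (\ref{H1})--(\ref{H2}). The union $\mathcal A$ of the bounded complete trajectories is compact in $H_0^1(\Omega)$, attracts the bounded sets of $L^2(\Omega)$ in that space, and satisfies (\ref{struct}).
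\end{corollary}

\begin{proof}
Let $w_j$ be solutions with bounded initial data and let $\tau_j\to\infty$. By (\ref{smooth}) and the Ascoli--Arzel\`a theorem, a subsequence of $w_j(\cdot+\tau_j)$ converges in $H_0^1(\Omega)$, locally uniformly, to a bounded complete trajectory. The same holds for any sequence of bounded complete trajectories. This proves attraction and compactness, and (\ref{struct}) follows from Theorem \ref{conv}.
\end{proof}

\section{Attractors with arbitrary dynamics}

From now on $a:\R\to(0,\infty)$, $f:\R\to\R$ and $g,h:\overline\Omega\to\R$ are of class $C^\infty$. We fix a fractional power space $Z$ of $-\Delta$ in $L^{n+1}(\Omega)$, of order less than one, which is embedded in $C^1(\overline\Omega)$. Equation (\ref{W}) generates a smooth local semiflow in $Z$ \cite{Henry}.

Throughout this section we fix a \emph{target} $(M,X,r,\delta)$. It consists of a compact smooth manifold $M$ without boundary (possibly a finite set), a smooth vector field $X$ on $M$ with flow $X^t$, an integer $r\geq2$ and a number $\delta>0$. We denote by $d_r$ a distance defining the $C^r$ topology on the maps of $M$.

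\begin{definition}\label{real}
Problem (\ref{P}) realizes the target if it has a compact invariant $C^r$ manifold $\mathcal N\subset Z$ with the following properties.
\begin{enumerate}
\item $\mathcal N$ contains no stationary point, is stable, and attracts a neighbourhood in $Z$ exponentially.
\item The flow on $\mathcal N$ has a global cross section which is $C^r$ diffeomorphic to $M$. For some $N\geq1$ its first return map $\Pi$, regarded as a map of $M$, satisfies $d_r(\Pi^j,X^{j/N})<\delta$ for $0\leq j\leq N$.
\end{enumerate}
\end{definition}

Thus the solutions on $\mathcal N$ oscillate, and the shape of the oscillation evolves slowly according to $X$. We first solve a finite-dimensional problem, then derive spectral conditions for (\ref{P}), and finally verify them in three cases.

\subsection{Abstract theory of resonant systems}

A compact invariant $C^r$ manifold of a flow or a diffeomorphism in Euclidean space is called \emph{normally attracting} if there are $\alpha_1>r\alpha_0\geq0$ such that the linearized dynamics has norm at most $Ce^{\alpha_0|t|}$ on the tangent bundle for all $t$, and at most $Ce^{-\alpha_1t}$ on the normal bundle for $t\geq0$. We use the persistence theorem \cite{Fen71}, \cite[Theorem 4.1]{HPS}: every $C^r$-close system has a $C^r$-close normally attracting manifold, which attracts a fixed neighbourhood exponentially and contains all the invariant sets lying in that neighbourhood.

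We call a vector field with flow $\Phi^t$ \emph{good} if it has a normally attracting manifold $\iota(M)$, where $\iota$ is a $C^r$ embedding, such that
\[
\max_{0\leq t\leq1}d_r(\iota^{-1}\Phi^t\iota,X^t)<\delta .
\]
By persistence, this is an open condition in the $C^r$ topology.

\begin{lemma}\label{slow}
Consider a smooth system $x'=F(x,w,\eps)$, $\eps w'=G(x,w,\eps)$. Let $w_0$ be a smooth function such that $G(x,w_0(x),0)=0$ and the eigenvalues of $D_wG(x,w_0(x),0)$ have negative real parts. If $F(x,w_0(x),0)$ is good, then the full system is good for small $\eps>0$. Its manifold converges to the graph of $w_0$ over the original one.
\end{lemma}

\begin{proof}
By Fenichel's theorem \cite[Theorem 9.1]{Fen79}, over a compact neighbourhood of the manifold there is a locally invariant graph $w=w_\eps(x)$, with $w_\eps\to w_0$ in $C^{r+1}$. The directions normal to this graph are contracted with exponent at least $c/\eps$, $c>0$. The field induced on the graph converges to $F(x,w_0(x),0)$. So it is good, with exponents $\alpha_1>r\alpha_0$ and with $\alpha_0$ bounded as $\eps\to0$. On the normal bundle in the whole space the linearized flow is block triangular. It therefore decays with any exponent less than $\min\{\alpha_1,c/\eps\}$, and this minimum exceeds $r\alpha_0$.
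\end{proof}

\medskip
Let $S\subset\Z\setminus\{0\}$ be a finite symmetric set containing $3$. On the space of vectors $z=(z_k)_{k\in S}$ with $z_{-k}=\overline{z}_k$ we consider the \emph{resonant system}
\begin{equation}
z_k'=F_k(z):=\mu_kz_k+\sum_{j,j'\in S,\ j+j'=k}c_{jj'}z_jz_{j'}. \label{RS}
\end{equation}
The coefficients are complex, and changing the signs of all indices conjugates them. The system commutes with the rotations $T_\theta z=(e^{\ii k\theta}z_k)$. Write $z=T_\theta\xi$, with $\xi$ in the slice where $\xi_3$ is real and positive. Then
\[
\theta'=\Theta(\xi):=\frac{\operatorname{Im}F_3(\xi)}{3\xi_3},\qquad\xi_k'=\widehat F_k(\xi):=F_k(\xi)-\ii k\Theta(\xi)\xi_k .
\]
We call $\widehat F$ the quotient field. In the special case $c_{jj'}=\rho_{j+j'}$, the system is
\begin{equation}
z_k'=\mu_kz_k+\rho_k(z*z)_k,\qquad(z*z)_k=\sum_{j+j'=k}z_jz_{j'}. \label{RS2}
\end{equation}

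\begin{proposition}\label{res}
There are $S$, $\mu_k$, $\rho_k\neq0$ and $\delta_0>0$ such that the quotient field of (\ref{RS}) is good whenever $|c_{jj'}-\rho_{j+j'}|<\delta_0$ for all $j,j'\in S$ with $j+j'\in S$. Moreover, $(\theta,\xi)\mapsto T_\theta\xi$ is injective for $\theta\in\R/2\pi\Z$ and $\xi$ near the corresponding manifold.
\end{proposition}

\begin{proof}
We construct good systems of increasingly special form. Let $\varrho=e^{2\pi\ii/3}$.

\emph{Step 1. A polynomial field.} Embed $M$ in a ball $\mathcal O$ of a complex Euclidean space, chosen so that $\mathcal O,\varrho\mathcal O,\varrho^2\mathcal O$ have disjoint closures. Extend $X$ to a tubular neighbourhood and add a strong linear contraction along the fibres. This gives a good field. Extend it further so that it commutes with multiplication by $\varrho$, approximate it in $C^r$ on a large ball by a polynomial field, and average over the three rotations.

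We obtain a good system $x'=\sum_{\mathsf m}F_{\mathsf m}\mathsf m(x)$, where the $F_{\mathsf m}$ are constant vectors and the monomials $\mathsf m=x^\alpha\overline x^{\alpha'}$ satisfy $|\alpha|-|\alpha'|\equiv1\pmod3$. We call such monomials admissible. In all the later steps the original coordinates of the manifold remain in $\mathcal O$.

\emph{Step 2. Disjoint products.} If $\mathsf m$ is admissible of degree at least two, then $\overline{\mathsf m}=\mathsf m_1\mathsf m_2$ with $\mathsf m_1,\mathsf m_2$ admissible and of lower degree. Indeed, if $\overline{\mathsf m}$ has a factor $x_j$, take $\mathsf m_1=x_j$. Otherwise it is a product of at least four conjugate variables, and we take two of them.

For each admissible $\mathsf m$ of degree between two and that of the field, introduce three variables $p_{\mathsf m},q_{\mathsf m},w_{\mathsf m}$. For $\mathsf m=x_j$, let $w_{\mathsf m}$ mean $x_j$. Consider
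\begin{gather*}
x'=\sum_{\mathsf m}F_{\mathsf m}w_{\mathsf m},\\
\eps p_{\mathsf m}'=w_{\mathsf m_1}-p_{\mathsf m},\qquad\eps q_{\mathsf m}'=w_{\mathsf m_2}-q_{\mathsf m},\qquad\eps w_{\mathsf m}'=\overline p_{\mathsf m}\overline q_{\mathsf m}-w_{\mathsf m}.
\end{gather*}
The fast equations vanish exactly when $p_{\mathsf m}=\mathsf m_1(x)$, $q_{\mathsf m}=\mathsf m_2(x)$ and $w_{\mathsf m}=\mathsf m(x)$. Their Jacobian is triangular with diagonal $-1$. By Lemma \ref{slow}, and after renaming all the variables $x_j$, we have a good system
\[
x_j'=(Ax)_j+\widetilde\rho_jG_j(x),
\]
where $A$ is a complex matrix. Some of the indices are grouped in disjoint triples. We have $G_j=2\overline x_{j'}\overline x_{j''}$ if $\{j,j',j''\}$ is a triple, and $G_j=0$ if $j$ is in no triple. By openness we may assume that all $\widetilde\rho_j\neq0$.

\emph{Step 3. Hermitian couplings.} The matrices $vv^*$ span all complex matrices over $\mathbb C$. So we can write $\operatorname{diag}(\widetilde\rho_j)^{-1}A=\sum_\alpha\gamma_\alpha v_\alpha v_\alpha^*$. By Lemma \ref{slow}, the system
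\[
x_j'=\widetilde\rho_j\Big(\sum_\alpha(v_\alpha)_jw_\alpha+G_j(x)\Big),\qquad\eps w_\alpha'=-w_\alpha+\gamma_\alpha v_\alpha^*x
\]
is good for small $\eps$. Call the indices $j$ old and the indices $\alpha$ new. Renaming the variables again, we have a good system
\begin{equation}
x_j'=\widetilde\mu_jx_j+\widetilde\rho_j\big((Hx)_j+G_j(x)\big). \label{herm}
\end{equation}
Here $H$ is Hermitian, and $H_{jj'}=0$ unless one index is old and the other is new. The new indices belong to no triple.

\emph{Step 4. Frequencies.} We choose distinct integers $\nu_j\in4+12\Z$ such that:
\begin{enumerate}
\item[(a)] $\nu_j+\nu_{j'}+\nu_{j''}=0$ if and only if $\{j,j',j''\}$ is a triple;
\item[(b)] if $\alpha$ is new and $j$ is old, then $\nu_\alpha-\nu_j=\nu_{j'}-\nu_{j''}$ only for $(j',j'')=(\alpha,j)$.
\end{enumerate}
To do so, treat all the $\nu_j$ as free variables in $4+12\Z$, except for one member of each triple. That member is minus the sum of the other two, which again belongs to $4+12\Z$. A linear relation among the $\nu_j$ holds identically only if its coefficients are constant on each triple and vanish outside the triples. None of the forbidden relations is of this kind, and finitely many hyperplanes cannot cover the set of choices.

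By (b), we can define $P_k$, $k\in\Z$, by
\[
2P_{\nu_j-\nu_{j'}}=H_{jj'},\qquad P_k=0\ \text{ for all other }k.
\]
Then $P_{-k}=\overline P_k$, and $P$ is supported in $12\Z\setminus\{0\}$.

\emph{Step 5. A stable oscillator.} We call an equilibrium $Y$ of (\ref{RS2}) in the slice \emph{stable} if all eigenvalues of $D\widehat F(Y)$ have negative real parts. Suppose that $Y$ is stable and that
\begin{equation}
Y_k=0\quad\Longrightarrow\quad\rho_k=0,\ \ \mu_k=-1,\ \ (Y*Y)_k\neq0. \label{free}
\end{equation}
Then every nearby $\widetilde Y$ in the slice is a stable equilibrium, for coefficients which depend smoothly on $\widetilde Y$. It suffices to reset $\mu_k=-\rho_k(\widetilde Y*\widetilde Y)_k/\widetilde Y_k$ when $Y_k\neq0$, and $\rho_k=\widetilde Y_k/(\widetilde Y*\widetilde Y)_k$ when $Y_k=0$.

We claim that for every $J\geq2$ there is a system (\ref{RS2}) on $S_0=\{3j:0<|j|\leq J\}$ with a stable equilibrium $Y$ which satisfies (\ref{free}) and
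\[
Y_k=0\ \text{ if }k\in12\Z,\qquad Y_k>0\ \text{ otherwise}.
\]
For $J=2$ take $z_3'=z_3-\overline z_3z_6$, $z_6'=3(z_3^2-z_6)$ and $Y_3=Y_6=1$. The eigenvalues of $D\widehat F(Y)$ are $-1$ and the roots of $\lambda^2+3\lambda+6$.

To pass from $J-1$ to $J$, add the mode $k=3J$ with $Y_k=0$, $\rho_k=0$, $\mu_k=-1$. The linearization is block triangular, so $Y$ remains stable. Also,
\[
(Y*Y)_{3J}\geq Y_3Y_{3J-3}+Y_6Y_{3J-6}>0,
\]
because $J-1$ and $J-2$ are not both multiples of $4$. If $3J\notin12\Z$, we then move $Y_{\pm3J}$ to a small positive value as explained above. This proves the claim.

\emph{Step 6. Coupling.} Take $J$ so large that $S_0$ contains all the non-zero differences $\nu_j-\nu_{j'}$, and put $S=S_0\cup\{\pm\nu_j\}$. For small $\eta>0$, use on $S_0$ the coefficients for which $Y+\eta P$ is a stable equilibrium. On the other modes, put $\mu_{\nu_j}=\eta\widetilde\mu_j$ and $\rho_{\nu_j}=\widetilde\rho_j$. In the slice we use the coordinates
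\[
\xi_k=Y_k+\eta P_k+\eta w_k\quad(k\in S_0),\qquad\xi_{\nu_j}=\eta x_j .
\]
Since $S_0\subset3\Z$ and $\nu_j\equiv1\pmod 3$, the variables $x$ enter the equations on $S_0$ only through terms of order $\eta^2$. Hence
\[
\Theta=\eta\Theta_1(w)+O(\eta^2),\qquad w'=A_0w+O(\eta),
\]
where $\Theta_1$ is linear and $A_0$ is the stable matrix of Step 5. In the same way, the only decompositions of $\nu_j$ in $S$ are $(\nu_j-\nu_{j'})+\nu_{j'}$ and $-\nu_{j'}-\nu_{j''}$. Using (a) and the fact that $Y$ vanishes on $12\Z$, we find
\[
\eta^{-1}x_j'=\widetilde\mu_jx_j+\widetilde\rho_j\Big(2\sum_{j'\neq j}(P+w)_{\nu_j-\nu_{j'}}x_{j'}+G_j(x)\Big)-\ii\nu_j\Theta_1(w)x_j+O(\eta).
\]
All remainders are smooth up to $\eta=0$. In the time $\eta t$, this is a system as in Lemma \ref{slow}, with $w_0=0$ and reduced system (\ref{herm}).

Fix a small $\eta$ and divide all the coefficients by $\eta$. We obtain a system (\ref{RS2}) whose quotient field is good. By openness we can make all $\rho_k\neq0$ and then choose $\delta_0$.

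Finally, two points of the slice can differ only by a rotation through a multiple of $2\pi/3$, and $T_{2\pi/3}$ multiplies $x$ by $\varrho$. Injectivity follows from the choice of $\mathcal O$.
\end{proof}

\subsection{Reduction near a stationary point}

We fix $S,\mu_k,\rho_k,\delta_0$ as in Proposition \ref{res} and put $d=4|S|$.

Let $\phi$ be a stationary point of (\ref{W}). Put $s_0=l(\phi)$ and $\beta_j=\beta^{(j)}(s_0)$, and assume that $\beta_1\neq0$. The function $v=w-\phi$ satisfies $v_\tau=\mathcal Lv+Q(v,v)+O(\|v\|_Z^3)$. Here
\[
\mathcal Lv=Lv+l(v)b,\qquad L=\Delta+\beta_0f'(\phi),\qquad b=\beta_1(f(\phi)+h)=-\frac{\beta_1}{\beta_0}\Delta\phi,
\]
and $Q$ is the symmetric bilinear map given by
\begin{equation}
Q(v,v)=\frac{\beta_2}{2\beta_1}l(v)^2b+\beta_1l(v)f'(\phi)v+\frac{\beta_0}2f''(\phi)v^2. \label{Q}
\end{equation}
With $R(z)=(z-L)^{-1}$, we define
\[
D(z)=1-l(R(z)b),\qquad q(z,z')=l\big(R(z+z')\,Q(R(z)b,R(z')b)\big).
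\]
A direct computation gives
\[
(z-\mathcal L)^{-1}v=R(z)v+D(z)^{-1}l(R(z)v)R(z)b .
\]
So, outside the spectrum of $L$, which is real, the eigenvalues of $\mathcal L$ are the zeros of $D$. A simple zero $\lambda$ is an algebraically simple eigenvalue, with spectral projection
\begin{equation}
v\mapsto\frac{l(R(\lambda)v)}{D'(\lambda)}R(\lambda)b. \label{proj}
\end{equation}

\begin{proposition}\label{crit1}
Let the data of (\ref{P}) and a stationary point $\phi$ depend smoothly on $\eps$ near $0$. Assume that, for some $\omega>0$:
\begin{enumerate}
\item the numbers $\lambda_k=\omega(\ii k+\eps\mu_k)$, $k\in S$, are simple zeros of $D$;
\item for $\eps=0$, these are the only spectral points of $\mathcal L$ with $\re z\geq0$;
\item for $\eps=0$ and some real $\kappa\neq0$,
\[
\Big|\kappa\,\frac{q(\ii\omega j,\ii\omega j')}{D'(\ii\omega k)}-\rho_k\Big|<\delta_0\qquad\text{whenever }j,j',k\in S,\ j+j'=k.
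\]
\end{enumerate}
Then (\ref{P}) realizes the target for $\eps=1/(2\pi N)$ and all large $N$, and $\mathcal N$ lies within $O(\eps)$ of $\phi$ in $Z$.
\end{proposition}

\begin{proof}
We use the centre manifold theorem with a parameter \cite[Chapter 6]{Henry}. It gives a locally invariant manifold through $\phi$, of class $C^{r+4}$ jointly with $\eps$, which is tangent to the spectral subspace of the $\lambda_k$. The rest of the spectrum is stable, so the manifold attracts exponentially with asymptotic phase. Hence a compact set which is stable and exponentially attracting within this manifold has the same properties in $Z$.

We take as coordinates $z_k=l(R(\lambda_k)v)/D'(\lambda_k)$. By (\ref{proj}),
\[
\frac{dz_k}{d\tau}=\lambda_kz_k+\sum_{j,j'\in S}\frac{l\big(R(\lambda_k)Q(R(\lambda_j)b,R(\lambda_{j'})b)\big)}{D'(\lambda_k)}z_jz_{j'}+O(|z|^3).
\]
Put $z=\kappa\omega\eps\zeta$ and use the time $\omega\tau$. Then
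\[
\zeta_k'=\ii k\zeta_k+\eps\Big(\mu_k\zeta_k+\sum_{j,j'}c^k_{jj'}\zeta_j\zeta_{j'}\Big)+O(\eps^2),
\]
with a remainder which is $O(\eps^2)$ in $C^{r+1}$ on bounded sets. The $c^k_{jj'}$ do not depend on $\eps$, and $|c^k_{jj'}-\rho_k|<\delta_0$ when $j+j'=k$. The substitution
\[
\zeta_k=\widetilde\zeta_k+\eps\sum_{j+j'\neq k}\frac{c^k_{jj'}}{\ii(j+j'-k)}\widetilde\zeta_j\widetilde\zeta_{j'}
\]
removes the other quadratic terms. It leaves $\widetilde\zeta_k'=\ii k\widetilde\zeta_k+\eps F_k(\widetilde\zeta)+O(\eps^2)$, where $F$ is a resonant system to which Proposition \ref{res} applies. Let $\mathcal M$ be the corresponding manifold of $\widehat F$. Writing $\widetilde\zeta=T_\theta\xi$, we obtain
\[
\theta'=1+O(\eps),\qquad\frac{d\xi}{d\theta}=\eps\big(\widehat F(\xi)+O(\eps)\big).
\]
The last remainder is $2\pi$-periodic in $\theta$, and it is $O(\eps)$ in $C^r$ with respect to $\xi$.

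Let $\Pi$ be the map from $\theta=0$ to $\theta=2\pi$, and recall that $2\pi\eps=1/N$. By Gronwall's lemma, near $\mathcal M$ the map $\Pi^j$ differs from the time-$j/N$ map of $\widehat F$ by $O(\eps)$ in $C^r$, uniformly for $0\leq j\leq N$. So $\Pi^N$ has a normally attracting manifold $\mathcal M_N$, which converges to $\mathcal M$ in $C^r$. The set $\Pi(\mathcal M_N)$ is also invariant under $\Pi^N$ and close to $\mathcal M$. Hence it is contained in $\mathcal M_N$. The same holds for $\Pi^{-1}(\mathcal M_N)$, so $\mathcal M_N$ is invariant under $\Pi$.

The union $\mathcal N$ of the orbits through $\mathcal M_N$ is an embedded manifold, by the injectivity in Proposition \ref{res}. It has the properties in Definition \ref{real} for large $N$, because $\widehat F$ is good.
\end{proof}

\medskip
The following polynomials will be used to verify these conditions. Let $\gamma_k\neq0$ be given, with $\gamma_{-k}=\overline\gamma_k$. Every non-zero complex number has a cube root with positive real part. So we can choose $\zeta_k$ with $\re\zeta_k>0$, $\zeta_{-k}=\overline\zeta_k$ and
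\[
\gamma_k\zeta_k^3\prod_{j\in S\setminus\{k\}}(k-j)^4=1/\rho_k .
\]
Define the real monic polynomial of degree $d$
\[
\mathcal P_{\vartheta,\eps}(z)=\prod_{k\in S}(z-\ii k-\eps\mu_k)(z-\ii k+\vartheta\zeta_k)^3 .
\]
For $\vartheta>0$, the only zeros of $\mathcal P_{\vartheta,0}$ with $\re z\geq0$ are the simple zeros $\ii k$. Moreover,
\begin{equation}
\frac{\vartheta^3}{\gamma_k\mathcal P_{\vartheta,0}'(\ii k)}\to\rho_k\quad\text{as }\vartheta\to0. \label{poly}
\end{equation}

When $f\neq0$, the coefficients $q(\ii\omega j,\ii\omega j')$ are not all equal, but they become almost equal at low frequencies. To exploit this, we say that a family of holomorphic functions $D_\sigma(z)$, real for real $z$ and smooth in $\sigma\in\R^d$, has property (U) at $\sigma_0$ if:
\begin{itemize}
\item[(U)] $D_{\sigma_0}$ has a zero of order exactly $d$ at $z=0$, and the map $\sigma\mapsto(D_\sigma^{(j)}(0))_{0\leq j<d}$ has an invertible derivative at $\sigma_0$.
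\end{itemize}

\begin{remark}\label{open}
Suppose that other families converge to $D_\sigma$ uniformly near $(0,\sigma_0)$, together with their first derivatives in $\sigma$. By the inverse function theorem and Rouch\'e's theorem, they eventually have property (U) at points which converge to $\sigma_0$. At these points they have no other zero in a fixed disc around $z=0$.
\end{remark}

\begin{proposition}\label{crit2}
Let the data of (\ref{P}) and a stationary point $\phi$ depend smoothly on $\sigma\in\R^d$, and let $D_\sigma$ have property (U) at $\sigma_0$. Assume that, for $\sigma=\sigma_0$, the operator $L$ is invertible, $0$ is the only spectral point of $\mathcal L$ with $\re z\geq0$, and $q(0,0)\neq0$. Then (\ref{P}) realizes the target for some $\sigma$ arbitrarily close to $\sigma_0$, with $\mathcal N$ arbitrarily close to $\phi_{\sigma_0}$ in $Z$.
\end{proposition}

\begin{proof}
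Near $z=0$ write $D_\sigma=p_\sigma U_\sigma$, where $p_\sigma$ is a real monic polynomial of degree $d$, $U_\sigma$ does not vanish, and both are smooth in $\sigma$. At $\sigma_0$ we have $\partial_\sigma D=U\partial_\sigma p+O(z^d)$. So (U) implies that $\sigma\mapsto p_\sigma$ is a local diffeomorphism.

Take $\gamma_k=1$, and use (\ref{poly}) to fix $\vartheta>0$ with $|\vartheta^3/\mathcal P_{\vartheta,0}'(\ii k)-\rho_k|<\delta_0$ for all $k$. For small $\omega>0$, define $\sigma(\omega,\eps)$ by
\[
p_{\sigma(\omega,\eps)}(z)=\omega^d\mathcal P_{\vartheta,\eps}(z/\omega).
\]
Then $\sigma(\omega,\eps)\to\sigma_0$ as $\omega\to0$. The part of the spectrum which is away from the origin stays in the open left half-plane. So the first two conditions of Proposition \ref{crit1} hold for small $\omega$.

For $\eps=0$ we have $D'(\ii\omega k)=\omega^{d-1}\mathcal P_{\vartheta,0}'(\ii k)U(\ii\omega k)$. Choose
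\[
\kappa=\vartheta^3\omega^{d-1}U_{\sigma_0}(0)/q_{\sigma_0}(0,0).
\]
As $\omega\to0$, the number $\kappa\,q(\ii\omega j,\ii\omega j')/D'(\ii\omega k)$ tends to $\vartheta^3/\mathcal P_{\vartheta,0}'(\ii k)$. Hence the third condition also holds for small $\omega$.
\end{proof}

\subsection{Realization of the target}

The first two cases use the following elementary fact.

\begin{lemma}\label{point}
If $a$ is not constant, there is $s_0\neq0$ with $\beta_1\neq0$, $\beta_2\neq0$ and $D_*:=1-s_0\beta_1/\beta_0>0$.
\end{lemma}

\begin{proof}
Let $I$ be the largest open interval around $0$ on which $\beta(s)-s\beta'(s)>0$. If $\beta''$ vanished on $I$, then $\beta-s\beta'$ would be constant there, so $I=\R$. Then $\beta$ would be affine and positive on $\R$, hence constant. Thus $\beta''\neq0$ on a subinterval of $I$, in which $\beta'$ vanishes at most once.
\end{proof}

\subsubsection{The case without reaction}

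\begin{theorem}\label{thA}
Let $a$ be non-constant, $f=0$ and $g\equiv1$. For every target there is a finite sum $h$ of Dirichlet eigenfunctions such that (\ref{P}) realizes it. The same is true for any smooth $g$ which is not a finite sum of eigenfunctions, and also with the roles of $g$ and $h$ exchanged.
\end{theorem}

\begin{proof}
The function $1$ does not vanish on the boundary, so it is not a finite sum of eigenfunctions. Choose distinct eigenvalues $\lambda_1,\dots,\lambda_{d+1}$ of $-\Delta$ for which the spectral components $g_j$ of $g$ are non-zero. Take $s_0$ from Lemma \ref{point}, and let $h=\sum t_jg_j$ and $\phi=\beta_0(-\Delta)^{-1}h$. Consider
\[
D(z)=1-\beta_1\big((z-\Delta)^{-1}h,g\big)=1-\beta_1\sum_{j=1}^{d+1}\frac{t_j\|g_j\|^2}{z+\lambda_j}.
\]
If $D(0)=D_*$, then $l(\phi)=s_0$. In that case $\phi$ is stationary and $D$ is the function defined in the previous subsection. By partial fractions we can choose the $t_j$ so that
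\[
D(z)=\frac{\mathcal P_{\vartheta,\eps}(z)(z+\alpha_{\vartheta,\eps})}{\prod_j(z+\lambda_j)},\qquad\alpha_{\vartheta,\eps}=\frac{D_*\prod_j\lambda_j}{\mathcal P_{\vartheta,\eps}(0)}.
\]
Then $D(0)=D_*$. The number $\alpha_{0,0}$ is positive and does not depend on the $\zeta_k$. We define the polynomials using $\gamma_k=(\ii k+\alpha_{0,0})/\prod_j(\ii k+\lambda_j)$.

For small $\vartheta>0$, the first two conditions of Proposition \ref{crit1} hold with $\omega=1$. By (\ref{Q}), $q(\ii j,\ii j')=\beta_2/(2\beta_1)$ whenever $j,j',j+j'\in S$. So the third condition follows from (\ref{poly}), with $\kappa=2\beta_1\vartheta^3/\beta_2$. The last assertion holds because $D$ is symmetric in $g$ and $h$.
\end{proof}

\subsubsection{The case of a given reaction}

We assume that
\begin{equation}
f(c)<0\quad\text{and}\quad f'(c)<0\qquad\text{for some }c>0. \label{diss}
\end{equation}
This is true whenever $f(s)\to-\infty$ as $s\to+\infty$, and so for every smooth $f$ satisfying the dissipativity condition of \cite{CMV}.

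\begin{theorem}\label{thB}
Let $a$ be non-constant and let $f$ satisfy (\ref{diss}). For every target there are $g,h\in C^\infty(\overline\Omega)$, with $h>0$, such that (\ref{P}) realizes it on a manifold of functions which are positive in $\Omega$.
\end{theorem}

\begin{proof}
Take $s_0$ from Lemma \ref{point} and put $\nu=-\beta_0f'(c)>0$. Let $\chi_z=1-z(z-\Delta)^{-1}1$, which solves $\Delta\chi_z=z\chi_z$ with boundary value $1$.

\emph{Step 1. An almost constant stationary point.} For large $\Lambda>0$ put
\[
\phi=c(1-\chi_\Lambda),\qquad h=\beta_0^{-1}\Lambda(c-\phi)-f(\phi).
\]
Then $0<\phi<c$ in $\Omega$, the normal derivative of $\phi$ does not vanish on $\partial\Omega$, and $\Delta\phi+\beta_0(f(\phi)+h)=0$. So $\phi$ is stationary for every weight with $(g,\phi)=s_0$. Since $f<0$ near $c$, we have $h>0$ for large $\Lambda$.

As $\Lambda\to\infty$, $\phi\to c$ in every $L^p(\Omega)$ with $p<\infty$. Hence $W=\beta_0f'(\phi)+\nu$ tends to zero as a multiplication operator from $H^2$ to $L^2$, and from $L^\infty$ to $L^{n+1}$. Let $R_\infty(z)=(z+\nu-\Delta)^{-1}$. Then $\|\Delta R_\infty(z)\|\leq1$ for $\re z\geq-\nu$, and $R=R_\infty(1-WR_\infty)^{-1}$. Thus, for large $\Lambda$, the operator $L$ has no spectrum in this half-plane, and $\Delta R(z)\to\Delta R_\infty(z)$ in operator norm, uniformly there. Consequently
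\begin{equation}
D(z)=1+\frac{\beta_1}{\beta_0}(\Delta R(z)g,\phi)\ \to\ D^\infty(z):=1-\frac{\beta_1c}{\beta_0}(g,\chi_{z+\nu}), \label{Dlim}
\end{equation}
uniformly for $\re z\geq-\nu$ and for $g$ in bounded sets of $L^2(\Omega)$.

Also, $R(0)\to R_\infty(0)$ as operators from $L^{n+1}$ to $L^\infty$. So
\[
e:=R(0)b=\frac{\beta_1}{\beta_0}\big(\phi+R(0)(\beta_0f'(\phi)\phi)\big)
\]
is uniformly bounded and converges in every $L^p$, $p<\infty$, to $e_\infty=\beta_1c\chi_\nu/\beta_0$. We have $(g,e_\infty)=1-D^\infty(0)$ and $(g,R_\infty(0)e_\infty)=(D^\infty)'(0)$. If $D^\infty$ vanishes to second order at $0$, it follows from (\ref{Q}) that
\begin{equation}
q(0,0)\ \to\ q^\infty:=\frac{\beta_2}{2\beta_1}+\frac{\beta_0}2f''(c)\,(g,R_\infty(0)e_\infty^2). \label{qlim}
\end{equation}

\emph{Step 2. The weight.} Choose eigenfunctions $e_1,\dots,e_{d+1}$ with non-zero integrals and distinct eigenvalues $\lambda_j$. Note that $(e_j,\chi_{z+\nu})=\lambda_j(e_j,1)/(z+\nu+\lambda_j)$. Let $p_\sigma(z)=z^d+\sum_{j<d}\sigma_jz^j$. For small $\sigma$ there is a combination $g_\sigma$ of the $e_j$, smooth in $\sigma$, for which
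\[
D^\infty_\sigma(z)=\frac{p_\sigma(z)(z+\alpha_\sigma)}{\prod_j(z+\nu+\lambda_j)},\qquad\alpha_\sigma=\nu+\frac{D_*\prod_j\lambda_j}{p_\sigma(-\nu)}.
\]
Since $d$ is even, $\alpha_\sigma>0$. Moreover $D^\infty_\sigma(-\nu)=D_*$, which means that $c\,(g_\sigma,1)=s_0$. This family has property (U) at $\sigma=0$, and
\begin{equation}
|D_0^\infty(z)|\geq C^{-1}\min\{|z|^d,1\}\qquad\text{for }\re z\geq0. \label{low}
\end{equation}

We now arrange that $q^\infty\neq0$ at $\sigma=0$. If $f''(c)=0$, there is nothing to do. Otherwise replace $g_\sigma$ by $g_\sigma+t\widetilde g$, where $t$ is small and
\[
\widetilde g=\Delta(\Delta-\nu)^d\psi,\qquad0\leq\psi\in C_c^\infty(\Omega),\quad\psi\not\equiv0.
\]
We have $(\widetilde g,\chi_{z+\nu})=(z+\nu)z^d(\psi,\chi_{z+\nu})$, and this function is bounded for $\re z\geq-\nu$. So (U), (\ref{low}) and the equality $c\,(g_\sigma,1)=s_0$ are preserved.

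Let $\Xi_j$ be the sum of the squares of all derivatives of order $j$ of $\chi_\nu$. Then $\Delta\Xi_j=2\nu\Xi_j+2\Xi_{j+1}$, and so $\Delta(\Delta-\nu)^{d-1}\Xi_0\geq2\nu^d\Xi_0>0$. Therefore
\[
(\widetilde g,R_\infty(0)\chi_\nu^2)=-\big(\psi,\Delta(\Delta-\nu)^{d-1}\Xi_0\big)<0 .
\]
Thus $q^\infty$ is a non-constant affine function of $t$, and we can make it non-zero.

\emph{Step 3. Conclusion.} For large $\Lambda$ we use the weight $s_0g_\sigma/(g_\sigma,\phi)$, for which $\phi$ is stationary. It converges to $g_\sigma$, together with its derivatives in $\sigma$. By (\ref{Dlim}), (\ref{low}) and Remark \ref{open}, there are $\sigma_\Lambda\to0$ at which $D_\sigma$ has property (U) and no other zero with $\re z\geq0$. By (\ref{qlim}), $q(0,0)\neq0$ there for large $\Lambda$. Proposition \ref{crit2} now applies. The functions in $\mathcal N$ vanish on $\partial\Omega$ and are $C^1$-close to $\phi$, so they are positive in $\Omega$.
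\end{proof}

\subsubsection{The homogeneous case}

We finally remove all dependence on $x$ and consider
\begin{equation}
u_t=a\Big(\int_{-1}^1u\,dx\Big)u_{xx}+f(u),\qquad u(t,\pm1)=0. \label{hom}
\end{equation}

\begin{theorem}\label{thC}
For every target there are smooth functions $a$ and $f$ such that (\ref{hom}) realizes it on a manifold of positive functions. They can be chosen with $a'>0$, $\frac12<a<2$, $f(0)=0$ and $f(u)=-u^3$ for large $|u|$.
\end{theorem}

\begin{proof}
We prescribe a stationary point close in shape to a tent and recover $f$ from it. In this proof, integrals without limits and norms are taken over $(0,1)$.

\emph{Step 1. A limit problem.} For a bounded function $\xi$ and $\re z\geq-1$, let $\Gamma(z)=\int v$, where
\begin{equation}
zv-v''=\xi,\qquad v(0)=-1,\qquad v(1)=0. \label{limit}
\end{equation}
Then $\Gamma=\Gamma_0+\int\xi\psi_z$, where $\Gamma_0(z)=-\tanh(\sqrt z/2)/\sqrt z$ and $\psi_z$ solves $z\psi_z-\psi_z''=1$, $\psi_z(0)=\psi_z(1)=0$. In this half-plane, $|\Gamma_0(z)|\geq C^{-1}(1+|z|)^{-1/2}$ and $\|\psi_z\|\leq C(1+|z|)^{-1}$. Integration by parts gives
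\[
(z+4\pi^2j^2)\int\psi_z\cos(2\pi jx)\,dx=\psi_z'(1)-\psi_z'(0)=2\Gamma_0(z),\qquad j\geq1.
\]
So there is a combination $\xi_\sigma$ of $\cos(2\pi x),\dots,\cos(2\pi dx)$, affine in $\sigma\in\R^d$, for which
\[
\frac{\Gamma_\sigma(z)}{\Gamma_0(z)}=\frac{z^d+\sum_{j<d}\sigma_jz^j}{\prod_{j=1}^d(z+4\pi^2j^2)}.
\]
(Here and below $\Gamma_0$ denotes the function for $\xi=0$.) Multiply $\xi_\sigma$ by a fixed function in $C_c^\infty(0,1)$ which is close to $1$ in $L^2$. The quotient above and its derivatives in $\sigma$ change by a uniformly small amount. By Remark \ref{open}, we obtain an affine family $\xi_\sigma\in C_c^\infty(0,1)$ and a point $\sigma_1$ at which $\Gamma_\sigma$ has property (U) and no other zero with $\re z\geq0$. We extend $\xi_\sigma$ evenly and keep $\sigma$ near $\sigma_1$.

\emph{Step 2. The equation.} Let $\chi$ be a smooth even function, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ near $\pm1$. For small $\eta>0$ define
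\[
V(x)=\frac2{\eta^2\cosh^2(x/\eta)},\qquad-\phi''=\Psi:=\chi V+\xi_\sigma,\qquad\phi(\pm1)=0.
\]
Then $\phi$ is even and $\phi'<0$ on $(0,1]$. Near $0$ we have $\phi=\phi(0)-2\log\cosh(x/\eta)$, and away from $0$ we have $\phi'=-2/\eta+O(1)$.

Define $f$ on the range of $\phi$ by $f(\phi(x))=\Psi(x)$. It vanishes near $u=0$ and equals $2\eta^{-2}e^{u-\phi(0)}$ near $u=\phi(0)$. So it extends to a function on $\R$ as in the statement, smoothly in $(u,\sigma)$. We have
\[
f'(\phi)=\Psi'/\phi'=V+W,\qquad\Psi=V+\widetilde\xi,
\]
where $\|W\|_\infty=O(\eta)$ and $\|\widetilde\xi-\xi_\sigma\|_\infty\to0$ as $\eta\to0$.

Take $\beta(s)=\widetilde\beta(s-\int_{-1}^1\phi)$, where $\widetilde\beta:\R\to(\frac12,2)$ is smooth, $\widetilde\beta'<0$, $\widetilde\beta(0)=1$ and $\widetilde\beta'(0)=-1/(2\eta^2)$. The number $\beta_2=\widetilde\beta''(0)$ can be prescribed freely. Then $\phi$ is stationary, $L=\partial_x^2+V+W$, and
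\[
D(z)=1+\eta^{-2}\int R(z)\Psi .
\]
Both $L$ and $\mathcal L$ preserve parity, and they coincide on odd functions. There their spectrum is negative. Indeed, $-\phi'$ solves the differential equation $Lv=0$, vanishes at $0$ and is positive on $(0,1]$, so the claim follows from Sturm's comparison theorem. From now on we restrict both operators to even functions.

\emph{Step 3. Estimates.} Let $\re z\geq-1$ and $c\in\mathbb C$. Let $v$ be an even solution of $(z-L)v=-c\Psi$, that is,
\begin{equation}
zv-v''=V(v-c)+Wv-c\widetilde\xi,\qquad v'(0)=v(1)=0. \label{star}
\end{equation}
Put $\mathsf M=\|v\|_\infty+|c|$, $I=\int V\sim2/\eta$ and $\langle v\rangle=I^{-1}\int Vv$. The constants in this step do not depend on $z$, $\eta$ or $\sigma$.

On $[\frac12,1]$ the right-hand side of (\ref{star}) is $O(\mathsf M)$. Test the equation on this interval with $\sinh(\sqrt z(x-\frac12))/\sinh(\sqrt z/2)$. This function and its derivative at $\frac12$ are uniformly bounded, so $|v'(1)|\leq C\mathsf M$. Integrating (\ref{star}) over $(0,1)$, we then obtain
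\begin{equation}
I(\langle v\rangle-c)=z\int v+O(\mathsf M). \label{e1}
\end{equation}
Multiplying (\ref{star}) by $\overline v$, we obtain
\begin{equation}
z\|v\|^2+\mathcal E=I(\langle v\rangle-c)\overline{\langle v\rangle}+O(\mathsf M^2),\qquad\mathcal E=\|v'\|^2-\int V|v-\langle v\rangle|^2. \label{e2}
\end{equation}
We claim that $\mathcal E\geq\frac23\|v'\|^2$. Extend $v$ by zero outside $(-1,1)$ and use the variable $t=\tanh(x/\eta)$. Expansion in even Legendre polynomials gives
\[
\int_{-1}^1(1-t^2)|v_t|^2dt\geq6\min_{k\in\mathbb C}\int_{-1}^1|v-k|^2dt .
\]
Since $V\,dx=2\eta^{-1}dt$ and $|v_x|^2dx=\eta^{-1}(1-t^2)|v_t|^2dt$, the claim follows.

\emph{Step 4. Bounded $z$.} For bounded $z$, formulas (\ref{e1})--(\ref{e2}) give $\|v'\|\leq C\mathsf M$ and $|\langle v\rangle-c|\leq C\eta\mathsf M$. Consider any sequence of solutions with $\eta\to0$, bounded $z$ and $\mathsf M=1$. A subsequence converges uniformly to a solution of
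\[
zv-v''=-c\,\xi_\sigma,\qquad v(0)=c,\qquad v(1)=0,\qquad\|v\|_\infty+|c|=1 .
\]
Since $\re z\geq-1>-\pi^2$, the limit value of $c$ is not zero. Hence, for small $\eta$, the operator $z-L$ is injective, and so invertible. Moreover $R(z)\Psi$, which corresponds to $c=-1$, stays bounded and converges to the solution of (\ref{limit}). Thus
\begin{equation}
\eta^2D_\sigma(z)\to\Gamma_\sigma(z)\qquad\text{locally uniformly in }\re z\geq-1. \label{Dconv}
\end{equation}
Steps 3 and 4 apply equally to complex $\sigma$ near $\sigma_1$, on which $W$ and $\Psi$ depend holomorphically. So the derivatives in $\sigma$ converge as well.

\emph{Step 5. Large $z$.} Let $v$ be an eigenfunction of $\mathcal L$ whose eigenvalue $z$ has $\re z\geq0$. Then (\ref{star}) holds with $c=\eta^{-2}\int v$, and (\ref{e1}) becomes
\[
(I+\eta^2z)c=I\langle v\rangle+O(\mathsf M).
\]
As $|I+\eta^2z|\geq\max\{I,\eta^2|z|\}$, we deduce that $\mathsf M\leq C\|v\|_\infty$ for small $\eta$, and then that
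\[
\eta^2|zc|\leq C\min\{I,\eta^2|z|\}\|v\|_\infty\leq C(\eta|z|)^{1/2}\|v\|_\infty .
\]
By (\ref{e1})--(\ref{e2}),
\[
\max\{|z|\,\|v\|^2,\mathcal E\}\leq\big|z\|v\|^2+\mathcal E\big|\leq C\big(1+(\eta|z|)^{1/2}\big)\|v\|_\infty^2 .
\]
Since $\|v\|_\infty^2\leq2\|v\|\,\|v'\|$, the left-hand side is at least $C^{-1}|z|^{1/2}\|v\|_\infty^2$. Hence $|z|\leq C$ for all small $\eta$.

\emph{Step 6. Conclusion.} By Steps 4 and 5 and Remark \ref{open}, for small $\eta$ there is $\sigma_0$ near $\sigma_1$ with the following properties: $D_\sigma$ has property (U) at $\sigma_0$, the operator $L$ is invertible, and $0$ is the only spectral point of $\mathcal L$ with $\re z\geq0$. None of this depends on $\beta_2$. By (\ref{Q}), $q(0,0)$ equals $\beta_2/(2\beta_1)$ plus a number independent of $\beta_2$. We choose $\beta_2$ so that $q(0,0)\neq0$ and apply Proposition \ref{crit2}. Positivity follows from $\phi>0$ and $\phi'(\pm1)\neq0$.
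\end{proof}

\subsection{Structure of the attractor}

Any global attractor of (\ref{P}) contains the compact invariant set $\mathcal N$. So the previous theorems have the following consequences.

\begin{corollary}
Let $k\geq1$. In each of Theorems \ref{thA}, \ref{thB} and \ref{thC}, the data can be chosen so that either one of the following statements holds.
\begin{enumerate}
\item There are at least $k$ distinct non-constant periodic orbits which are orbitally asymptotically stable.
\item There is an attracting invariant manifold, at every point of which the linearized flow expands a $k$-dimensional space of tangent vectors exponentially.
\end{enumerate}
In the first case no function is strictly decreasing along all non-stationary solutions, even if it is defined only on the attractor. Moreover, $\mathcal A\neq M^s(\mathfrak R)$ and $\mathcal A\neq M^u(\mathfrak R)$.
\end{corollary}

\begin{proof}
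For the first statement, let $M$ consist of $k$ points and take $\delta$ small. For the second, let $X$ be the suspension of a hyperbolic automorphism of the torus $\mathbb T^{2k}$ with $k$ expanding directions. Then $X^1$ has a strictly invariant and uniformly expanded field of $k$-dimensional cones. For small $\delta$ the same is true of $\Pi^N$.

A function cannot decrease strictly along a periodic orbit. Finally, the difference $v$ of two bounded solutions of (\ref{W}) satisfies $\|v_\tau-\Delta v\|\leq C\|v\|$, which implies forward and backward uniqueness \cite[Section III.6]{Temam}. So the only bounded complete trajectory through a point of a periodic orbit is that orbit, and it does not approach $\mathfrak R$ in either direction.
\end{proof}

\begin{remark}
The cross section in Definition \ref{real} is needed. If $f=0$ and $s\mapsto sa(s)$ is strictly increasing, then (\ref{P}) has at most one stationary point for any $g$ and $h$. So a flow with two equilibria cannot be embedded directly, although Theorem \ref{thA} applies to every such non-constant $a$.
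\end{remark}

\begin{thebibliography}{99}

\bibitem{CMV} R. Caballero, P. Mar\'{\i}n-Rubio, J. Valero, Existence and characterization of attractors for a nonlocal reaction-diffusion equation having an energy functional, arXiv preprint, February 2026.

\bibitem{CHM} T. Caraballo, M. Herrera-Cobos, P. Mar\'{\i}n-Rubio, Long-time behavior of a non-autonomous parabolic equation with nonlocal diffusion and sublinear terms, Nonlinear Anal. 121 (2015), 3--18.

\bibitem{CC} S. Carillo, M. Chipot, On some nonlocal in time and space parabolic problem, arXiv:2406.15827.

\bibitem{CL97} M. Chipot, B. Lovat, Some remarks on non local elliptic and parabolic problems, Nonlinear Anal. 30 (1997), 4619--4627.

\bibitem{CL99} M. Chipot, B. Lovat, On the asymptotic behaviour of some nonlocal problems, Positivity 3 (1999), 65--81.

\bibitem{CM} M. Chipot, L. Molinet, Asymptotic behaviour of some nonlocal diffusion problems, Appl. Anal. 80 (2001), 279--315.

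\bibitem{CVV} M. Chipot, V. Valente, G. Vergara Caffarelli, Remarks on a nonlocal problem involving the Dirichlet energy, Rend. Sem. Mat. Univ. Padova 110 (2003), 199--220.

\bibitem{Fen71} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, Indiana Univ. Math. J. 21 (1971), 193--226.

\bibitem{Fen79} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979), 53--98.

\bibitem{FP} B. Fiedler, P. Pol\'a\v{c}ik, Complicated dynamics of scalar reaction diffusion equations with a nonlocal term, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 167--192.

\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Londen} S.-O. Londen, On a nonlinear Volterra integral equation, J. Differential Equations 14 (1973), 106--120.

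\bibitem{LX} Y. Lou, M.-Z. Xin, Stability and instability of the unique positive steady state for a nonlocal population equation, arXiv:2610.02620.

\bibitem{MC} A. Metelmann, A. A. Clerk, Nonreciprocal photon transmission and amplification via reservoir engineering, Phys. Rev. X 5 (2015), 021025.

\bibitem{Pol} P. Pol\'a\v{c}ik, Parabolic equations: asymptotic behavior and dynamics on invariant manifolds, in Handbook of Dynamical Systems, Vol. 2, North-Holland, 2002, 835--883.

\bibitem{Popov} V. M. Popov, Absolute stability of nonlinear systems of automatic control, Automat. Remote Control 22 (1961), 857--875.

\bibitem{Temam} R. Temam, Infinite-Dimensional Dynamical Systems in Mechanics and Physics, 2nd ed., Springer, 1997.

\bibitem{Vak} S. A. Vakulenko, Dissipative systems generating any structurally stable chaos, Adv. Differential Equations 5 (2000), 1139--1178.

\bibitem{Willems} J. C. Willems, Least squares stationary optimal control and the algebraic Riccati equation, IEEE Trans. Automat. Control 16 (1971), 621--634.

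\bibitem{ZC} S. Zheng, M. Chipot, Asymptotic behavior of solutions to nonlinear parabolic equations with nonlocal terms, Asymptot. Anal. 45 (2005), 301--312.

\end{thebibliography}

\end{document}
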